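\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\T}{\mathcal T}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Sh}{\mathcal O}
\newcommand{\Rec}{\mathcal R}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\ov}{\overline}

\begin{document}

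\title[Half-spaces and invariant measures on $\ML$]{A covering lemma for half-spaces\\ and invariant measures\\ on the space of measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim proved that a non-elementary subgroup of the mapping class group preserves at most one Radon measure on its recurrent measured laminations, up to scale, and that such a measure exists exactly when the subgroup is of divergence type. We give a short proof of this theorem and of its general form, for proper geodesic metric spaces with squeezing isometries.

The proof rests on a single covering lemma for the half-spaces determined by the translates of one axis. The lemma exhibits a scaling of laminations as a pointwise limit of injective maps that are piecewise given by group elements. It also yields all the Patterson--Sullivan theory that the theorem requires.
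\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a connected orientable surface of finite type and negative Euler characteristic, other than the thrice-punctured sphere. The mapping class group $\Mod(S)$ acts properly by isometries on the Teichm\"uller space $\T$ with its Teichm\"uller metric $d$. It also acts on the space $\ML$ of nonzero measured laminations, and on its projectivization $\PML$.

Fix $x_0\in\T$. By the Hubbard--Masur theorem \cite{HM79}, each $\la\in\ML$ determines a geodesic ray issuing from $x_0$. The \emph{recurrence locus} $\Rec_\Ga\subset\ML$ of a subgroup $\Ga<\Mod(S)$ consists of the laminations whose ray returns to some compact subset of $\Ga\backslash\T$ at arbitrarily large times.

\subsection{Measure classification}
Lindenstrauss--Mirzakhani \cite{LM08} and Hamenst\"adt \cite{Ham09} showed that the multiples of the Thurston measure are the only $\Mod(S)$-invariant Radon measures on $\Rec_{\Mod(S)}$. The parallel problem for horospheres in negatively curved spaces of infinite volume was studied by Burger \cite{Bur90}, Roblin \cite{Rob03}, Sarig \cite{Sar04} and Landesberg--Lindenstrauss \cite{LL22}, among others. Choi and Kim \cite{CK25} solved the problem on $\Rec_\Ga$ for every non-elementary $\Ga<\Mod(S)$, and later carried their method to higher rank \cite{CK26a}. The purpose of this paper is to give a shorter and more elementary proof of the main theorem of \cite{CK25}.

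\subsection{Main statements}
A subgroup $\Ga<\Mod(S)$ is \emph{non-elementary} if it contains a pseudo-Anosov element and is not virtually cyclic. Its \emph{critical exponent} $\delta_\Ga$ is the abscissa of convergence of $\sum_{g\in\Ga}e^{-s\,d(x_0,gx_0)}$. The group is of \emph{divergence type} if $\delta_\Ga<\infty$ and the series diverges at $s=\delta_\Ga$.

For $\la\in\ML$ and $x\in\T$, put $h_\la(x):=\frac12\log\Ext_x(\la)$, where $\Ext$ is extremal length. We identify $\ML$ with $\PML\times\R$ by $\la\mapsto([\la],h_\la(x_0))$. A probability measure $\nu$ on $\PML$ is \emph{$\delta$-conformal} if
$$
\frac{dg_*\nu}{d\nu}([\la])=e^{-\delta(h_\la(gx_0)-h_\la(x_0))}\quad\text{for all }g\in\Ga.
$$
Then $d\mu_\nu:=e^{\delta t}\,d\nu\,dt$ is a $\Ga$-invariant Radon measure on $\ML$. We say that a measure is \emph{concentrated} on a set if the complement is null.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{CK25}}]\label{thm:mcg}
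Let $\Ga<\Mod(S)$ be non-elementary.
\begin{enumerate}
\item If $\Ga$ is not of divergence type, then no nonzero $\Ga$-invariant Radon measure on $\ML$ is concentrated on $\Rec_\Ga$.
\item If $\Ga$ is of divergence type, then there is exactly one $\delta_\Ga$-conformal measure $\nu$ on $\PML$. The measure $\mu_\Ga:=\mu_\nu$ is ergodic and concentrated on $\Rec_\Ga$, and every $\Ga$-invariant Radon measure concentrated on $\Rec_\Ga$ is a multiple of $\mu_\Ga$.
\end{enumerate}
\end{theorem}

\subsection{Metric spaces with squeezing isometries}
As in \cite{CK25}, Theorem \ref{thm:mcg} is deduced from a statement about metric spaces. Let $(X,d)$ be a proper geodesic metric space with a basepoint $o$, and let a group $\Ga$ act properly on $X$ by isometries. Write $|g|:=d(o,go)$. The critical exponent and divergence type are defined as above.

\begin{definition}[\cite{CK25}]\label{def:squeezing}
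An isometry $\varphi$ is \emph{squeezing} if there are a geodesic $\ga:\R\to X$ and a number $\tau>0$, its \emph{axis} and \emph{translation length}, such that $\varphi\ga(t)=\ga(t+\tau)$ for all $t$ and the following holds. For each $\epsilon>0$ there is $L(\epsilon)>0$ such that, whenever a nearest point of $\ga$ to $x$ lies in $\ga((-\infty,t-L(\epsilon)])$ and a nearest point of $\ga$ to $y$ lies in $\ga([t+L(\epsilon),\infty))$, every geodesic from $x$ to $y$ passes within $\epsilon$ of $\ga(t)$.

The \emph{squeezing spectrum} of $\Ga$ is the set of translation lengths of its squeezing elements. It is \emph{non-arithmetic} if it generates a dense subgroup of $\R$.
\end{definition}

Embed $X$ in $C(X)/\R$ by $z\mapsto[d(\cdot,z)]$, using locally uniform convergence. The closure $\ov X$ and the horoboundary $\partial X:=\ov X\smallsetminus X$ are compact and metrizable. For $\xi=[h]\in\ov X$, put $\beta_\xi(x,y):=h(x)-h(y)$, so that $|\beta_\xi(x,y)|\le d(x,y)$. The space of \emph{horofunctions} is
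$$
\Hor:=\{h\in C(X):[h]\in\partial X\}.
$$
It carries the action $gh:=h\circ g^{-1}$ of $\Ga$ and the commuting translations $T_ah:=h+a$. We identify $\Hor$ with $\partial X\times\R$ by $h\mapsto([h],h(o))$. For $A\subset\ov X$ and $I\subset\R$, we abbreviate $(A\cap\partial X)\times I$ to $A\times I$.

For $g\in\Ga$ and $K\ge0$, define the \emph{shadow}
$$
\Sh_K(g):=\{\xi\in\ov X:\beta_\xi(o,go)\ge|g|-K\}.
$$
The \emph{conical limit set} $\La_c$ consists of the points of $\partial X$ that, for some $K$, lie in $\Sh_K(g)$ for infinitely many $g\in\Ga$. For $\delta\ge0$, a probability measure $\nu$ on $\ov X$ is \emph{$\delta$-conformal} if
$$
\frac{dg_*\nu}{d\nu}(\xi)=e^{-\delta\beta_\xi(go,o)}\quad\text{for all }g\in\Ga.
$$
A probability measure $\nu$ on $\partial X$ is $\delta$-conformal if and only if the measure $d\mu_\nu:=e^{\delta t}\,d\nu\,dt$ on $\Hor$ is $\Ga$-invariant. A change of basepoint preserves $\La_c$, and preserves the family of measures $\mu_\nu$ up to scale.

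\begin{theorem}[{\cite[Theorems 1.8 and 1.10]{CK25}}]\label{thm:general}
Suppose that $\Ga$ is not virtually cyclic and has non-arithmetic squeezing spectrum.
\begin{enumerate}
\item If $\Ga$ is not of divergence type, then no nonzero $\Ga$-invariant Radon measure on $\Hor$ is concentrated on $\La_c\times\R$.
\item If $\Ga$ is of divergence type, then there is exactly one $\delta_\Ga$-conformal measure $\nu$ on $\partial X$. The measure $\mu_\Ga:=\mu_\nu$ is ergodic and concentrated on $\La_c\times\R$, and every $\Ga$-invariant Radon measure concentrated on $\La_c\times\R$ is a multiple of $\mu_\Ga$.
\end{enumerate}
\end{theorem}

\subsection{On the proof}
The proof of Theorem \ref{thm:general} in \cite{CK25} is built on a calculus of aligned geodesic segments, and it has four parts with separate arguments.
\begin{itemize}
\item The measure is concentrated on points that follow long pieces of translates of an axis. This uses a piecewise defined map, whose multiplicity is bounded by a case analysis.
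\item The measure is quasi-invariant under $T_\tau$. This uses a neighborhood basis at those points, a selection argument and an approximation of Borel sets.
\item The conformal measure so obtained is identified through the Hopf--Tsuji--Sullivan theory of Coulon \cite{Cou24} and Yang \cite{Yan22}.
\item Ergodicity is proved by computing essential values.
\end{itemize}

We work instead with the translates of one closed \emph{half-space} $V\subset\ov X$, the part of $\ov X$ that projects to the positive half of an axis. In a tree, two half-spaces facing away from $o$ are disjoint or nested. Lemma \ref{lem:nesting} shows, by estimating one Gromov product in two ways, that this remains true in $X$ up to a bounded error. The covering lemma that results (Lemma \ref{lem:covering}) handles the first three parts, and ergodicity follows from uniqueness. In particular, quasi-invariance reduces to Fatou's lemma: for large $m$, the translation $T_{m\tau}$ is almost everywhere a limit of injections that are piecewise in $\Ga$.

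Sections \ref{sec:halfspaces}--\ref{sec:existence} thus replace Sections 5--8 of \cite{CK25} and the theorems of Coulon and Yang used there. Beyond basic measure theory, the only result they quote is the ergodic decomposition. The passage to Theorem \ref{thm:mcg} uses classical Teichm\"uller theory and, as in \cite{CK25}, the non-arithmeticity of the length spectrum.

Several ideas are borrowed. From \cite{CK25} we keep the outline (concentration, then quasi-invariance), the insertion of a power of $\varphi$ at a conical return, and the use of conjugates of $\varphi$ to push a cover into a disjoint subfamily. The step from quasi-invariance to conformal measures goes back to \cite{ANSS02, Sar04}, and to \cite{Ham09} for $\ML$. Vitali arguments with shadows are standard in Patterson--Sullivan theory; see \cite{Rob03, CDST, Cou24}. Lemma \ref{lem:two} is a form of Behrstock's inequality \cite{Beh06} and takes the place of Yang's extension lemma \cite{Yan19}. The estimates \eqref{eqn:shadow} are Sullivan's shadow lemma \cite{Sul79}. Section \ref{sec:existence} uses Patterson's construction \cite{Pat76} and is in the spirit of Tukia \cite{Tuk94} and Coulon \cite{Cou24}.

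\subsection{Organization}
Section \ref{sec:teich} collects the facts about $\T$ that we need; it is used only in Section \ref{sec:mcg}. Section \ref{sec:halfspaces} contains the geometry of half-spaces. We prove uniqueness in Section \ref{sec:rigidity} and existence in Section \ref{sec:existence}, which completes Theorem \ref{thm:general}. Theorem \ref{thm:mcg} is deduced in Section \ref{sec:mcg}.

\section{Teichm\"uller theory}\label{sec:teich}

\subsection{Laminations as horofunctions}
We call $\la\in\ML$ \emph{uniquely ergodic} if its support is minimal, fills $S$, and carries only one transverse measure up to scale. In that case the intersection number $i(\la,\la')$ vanishes only when $[\la']=[\la]$. We use the following standard facts.
\begin{enumerate}
\item[(T1)] The quantity $h_\la(x)$ is continuous in $(\la,x)$ and $1$-Lipschitz in $x$. It satisfies $h_{g\la}=h_\la\circ g^{-1}$ and $h_{e^t\la}=h_\la+t$ \cite{Ker80}. The function $h_\la$ determines $\la$, since the differential of extremal length recovers the Hubbard--Masur differential \cite{Gar84}.
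\item[(T2)] The geodesic rays from a given point correspond bijectively to the points $[\la]\in\PML$, and $h_\la$ decreases at unit speed along a ray of $\la$. The two ends of a bi-infinite geodesic define distinct points of $\PML$, and this pair determines the geodesic \cite{HM79, GM91}.
\item[(T3)] We have $i(\la,\la')\le e^{h_\la(x)+h_{\la'}(x)}$ for all $x\in\T$ \cite{GM91}.
\item[(T4)] Uniquely ergodic laminations are dense. They include the laminations of both ends of a pseudo-Anosov axis \cite{FLP79}, and all elements of $\Rec_{\Mod(S)}$ \cite{Mas92}. A ray of a uniquely ergodic $\la$ converges to $[h_\la]$ in the horofunction compactification \cite{Miy13, Wal19}.
\item[(T5)] A pseudo-Anosov axis $\ga$ is contracting \cite{Min96}. We use this in the following form (see \cite[Proposition 2.9]{ACT15} and \cite[Section 2]{Cou24}). There is $C>0$ such that, if $\ga(s)$ and $\ga(t)$ are nearest points to $x$ and $y$ and $t-s>C$, then $[x,y]$ has a subsegment in the $C$-neighborhood of $\ga$ whose endpoints are within $C$ of $\ga(s)$ and $\ga(t)$.
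\end{enumerate}

Take $X=\T$. By (T1), the map $\la\mapsto h_\la$ is continuous, injective and equivariant. By (T4), its image lies in the closed set $\Hor\subset C(\T)$. It is proper because $\PML$ is compact. From now on we regard $\ML$ as a closed subset of $\Hor$, and $\PML$ as a closed subset of $\partial\T$. The two definitions of conformal measures, and of $\mu_\nu$, then agree.

\subsection{Squeezing property of pseudo-Anosov axes}
The next statement is \cite[Proposition 4.1]{CK25}. We include its compactness proof, identifying the limit by means of (T3).

\begin{proposition}\label{prop:pA}
Pseudo-Anosov mapping classes are squeezing.
\end{proposition}

\begin{proof}
Suppose that the axis $\ga$ of a pseudo-Anosov $\varphi$ violates Definition \ref{def:squeezing} for some $\epsilon>0$. After translating by powers of $\varphi$, we obtain $t_j\to t$ and geodesics $[x_j,y_j]$ that stay $\epsilon$-far from $\ga(t_j)$, where nearest points to $x_j$ and to $y_j$ tend to opposite ends of $\ga$. The subsegments given by (T5) are connected, so they pass within $3C$ of $\ga(0)$. Hence they subconverge to a bi-infinite geodesic $\ga'$ that lies in the $C$-neighborhood of $\ga$ and misses $\ga(t)$.

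Each end of $\ga'$ contains a sequence of points at bounded distance from a sequence going out an end of $\ga$. Let $\la'$ and $\la$ be the laminations of these two ends. By (T1) and (T2), $h_\la+h_{\la'}\to-\infty$ along the sequence. So $i(\la,\la')=0$ by (T3), and $[\la']=[\la]$ by (T4). Now (T2) gives $\ga'=\ga$, a contradiction.
\end{proof}

\section{Half-spaces of a squeezing isometry}\label{sec:halfspaces}

In Sections \ref{sec:halfspaces}--\ref{sec:existence}, $\Ga$ and $X$ are as in Theorem \ref{thm:general}. Fix a squeezing element $\varphi\in\Ga$ with axis $\ga$ and translation length $\tau$, and take $o:=\ga(0)$ as the basepoint. For $f,g\in\Ga$, the triangle inequality gives
\begin{equation}\label{eqn:move}
\Sh_K(g)\subset\Sh_{K+2|f|}(gf)\quad\text{and}\quad f\,\Sh_K(g)\subset\Sh_{K+2|f|}(fg).
\end{equation}
In particular, $\La_c$ is $\Ga$-invariant.

\subsection{Half-spaces and depth}
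Let $p(x)$ be the largest $t$ such that $\ga(t)$ is a nearest point of $\ga$ to $x$. The function $p$ is upper semicontinuous, and
$$
p(\varphi x)=p(x)+\tau,\qquad |p(x)-t|\le 2d(x,\ga(t))\quad\text{for all }t\in\R.
$$

\begin{definition}
The \emph{half-space} $V_t$ is the closure in $\ov X$ of $\{x\in X:p(x)\ge t\}$. We put $V:=V_0$. The \emph{depth} of $g\in\Ga$ is $\ell(g):=-p(g^{-1}o)$, and
$$
\Ga_N:=\{g\in\Ga:\ell(g)\ge N\}.
$$
\end{definition}

Thus $V_t\cap X=\{p\ge t\}$, $\varphi V_t=V_{t+\tau}$, $o\in V$ and $\ell(g)\le2|g|$. Informally, $g\in\Ga_N$ means that a geodesic from $o$ into $gV$ follows $g\ga$ for a length of about $N$ before it enters.

The squeezing property gives the following inequality for $\xi\in X$, and hence by continuity for all $\xi$:
\begin{equation}\label{eqn:gate}
\beta_\xi(x,\ga(t))\ge d(x,\ga(t))-2\epsilon\quad\text{if }p(x)\le t-L(\epsilon)\text{ and }\xi\in V_{t+L(\epsilon)}.
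\end{equation}
We fix $L:=\max\{3,L(1/2)\}$. With $L$ in place of $L(\epsilon)$, the error in \eqref{eqn:gate} is at most $1$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $g\in\Ga_{6L}$, then $gV\subset\Sh_{2L+1}(g)$ and $gV_{-4L}\subset\Sh_{11L}(g)$.
\item Given $x\in X$ and $N\ge0$, all but finitely many $g\in\Ga_{N+2L}$ satisfy $p(g^{-1}x)\le-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\in\{0,4L\}$ and $\xi\in V_{-s}$. By \eqref{eqn:gate} with $t=-s-L$,
$$
\beta_{g\xi}(o,go)=\beta_\xi(g^{-1}o,o)\ge d(g^{-1}o,\ga(t))-1-|t|\ge|g|-2(s+L)-1.
$$

(2) If $g\in\Ga_{N+2L}$ and $p(g^{-1}x)>-N$, then a geodesic from $g^{-1}o$ to $g^{-1}x$ passes within $1$ of $\ga(-N-L)$. Hence $|g|\le d(o,x)+N+L+1$.
\end{proof}

The next lemma is where we use that $\Ga$ is not virtually cyclic.

\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}
\item There are $f_1,f_2\in\Ga$ with $\ov X=f_1V\cup f_2V$.
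\item For each $N$, there is a finite set $F\subset\Ga$ such that $gF$ meets $\Ga_N$ for every $g\in\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
By properness, $\langle\varphi\rangle$ has finite index in the stabilizer of the line $\ga$. So there is $a\in\Ga$ with $a\ga\ne\ga$ as sets. We claim that
$$
D:=\sup_{x\in X}\min\{|p(x)|,|p(a^{-1}x)|\}<\infty.
$$
Otherwise, there are $x_j\in X$ and signs $\sigma,\sigma'$ with $\sigma p(x_j)\to\infty$ and $\sigma'p(a^{-1}x_j)\to\infty$. For each large $n$, and for $j$ large in terms of $n$, a geodesic $[o,x_j]$ passes within $1$ of both $\varphi^{\sigma n}o$ and $a\varphi^{\sigma'n}o$. The distances from $o$ to these two points differ by at most $|a|$, so $|\varphi^{-\sigma n}a\varphi^{\sigma'n}|\le|a|+4$. By properness, two of these group elements coincide, and $\varphi^ka=a\varphi^{\pm k}$ for some $k\ne0$. Then $a\ga$ is $\varphi^k$-invariant, so $p$ is unbounded above and below on $a\ga$. By squeezing, $a\ga$ passes arbitrarily close to every point of $\ga$. Hence $a\ga=\ga$, a contradiction.

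For (1), take $n$ with $n\tau\ge D$. Then $\ov X=V_{-D}\cup aV_{-D}\subset\varphi^{-n}V\cup a\varphi^{-n}V$. For (2), take $n$ with $n\tau\ge N+D$ and put $F:=\{\varphi^n,a\varphi^n\}$. With $x=g^{-1}o$, the two elements of $gF$ have depths $n\tau-p(x)$ and $n\tau-p(a^{-1}x)$, and one of these is at least $N$.
\end{proof}

\subsection{The covering lemma}

\begin{lemma}[Nesting]\label{lem:nesting}
Let $g,g'\in\Ga_{6L}$ with $|g|\le|g'|$. If $gV$ meets $g'V$, then $g'V\subset gV_{-4L}$.
\end{lemma}

\begin{proof}
Let $\xi\in gV\cap g'V$. If the conclusion fails, there is $y\in g'V\cap X$ with $p(g^{-1}y)<-4L$. Consider
$$
Q:=d(o,y)+\beta_\xi(o,y),
$$
which is twice the Gromov product of $y$ and $\xi$. Both $y$ and $\xi$ lie in $\Sh_{2L+1}(g')$, so
$$
\begin{aligned}
d(o,y)&\ge|g'|-(2L+1)+d(g'o,y),\\
\beta_\xi(o,y)&\ge|g'|-(2L+1)-d(g'o,y).
\end{aligned}
$$
Hence $Q\ge2|g'|-4L-2$.

Now put $z:=g\ga(-3L)$. Apply \eqref{eqn:gate} with $t=-3L$ to the pairs $(g^{-1}y,g^{-1}\xi)$ and $(g^{-1}o,o)$. This gives
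$$
\beta_\xi(y,z)\ge d(y,z)-1\quad\text{and}\quad|g|-3L\ge d(o,z)-1.
$$
Therefore
$$
Q\le d(o,z)+d(z,y)+\beta_\xi(o,z)-\beta_\xi(y,z)\le2d(o,z)+1\le2|g|-6L+3.
$$
Since $|g|\le|g'|$, the two bounds force $2L\le5$, whereas $L\ge3$.
\end{proof}

\begin{lemma}[Covering]\label{lem:covering}
Every set $G\subset\Ga_{6L}$ has a subset $G^*$ such that the half-spaces $gV$, $g\in G^*$, are pairwise disjoint, and such that for each $g'\in G$ there is $g\in G^*$ with
\begin{enumerate}
\item $g'V\subset gV_{-4L}$,
\item $d(go,g'o)\le|g'|-|g|+11L$, and
\item $\Sh_K(g')\subset\Sh_{K+11L}(g)$ for all $K\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $G$ in order of non-decreasing $|g|$, and keep an element if its half-space misses those of the elements already kept. For each $g'\in G$, the set $g'V$ meets $gV$ for some kept $g$ with $|g|\le|g'|$. Lemma \ref{lem:nesting} gives (1). In particular $g'o\in gV_{-4L}\subset\Sh_{11L}(g)$, which is (2). Finally, (3) follows from (2), because $\beta_\xi(o,go)\ge\beta_\xi(o,g'o)-d(go,g'o)$.
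\end{proof}

\subsection{Half-spaces of large depth}

\begin{lemma}\label{lem:shrink}
Let $s\ge0$ and $h\in\Hor$. Suppose that $[h]\in g_jV_{-s}$ for all $j$, where $g_j\in\Ga$ and $\ell(g_j)\to\infty$. Then
\begin{enumerate}
\item every sequence of points $\eta_j\in g_jV_{-s}$ converges to $[h]$, and
\item $g_j\varphi^mg_j^{-1}h\to h+m\tau$ for each $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
All functions involved are $1$-Lipschitz, so it is enough to check convergence at a fixed $x\in X$. Put $y_j:=g_j^{-1}x$ and $\xi_j:=g_j^{-1}[h]\in V_{-s}$. By Lemma \ref{lem:basic}(2), $p(y_j)\to-\infty$.

Let $\epsilon>0$ and $t:=-s-L(\epsilon)$. If $\xi\in V_{-s}$ and $p(u),p(v)\le t-L(\epsilon)$, then by \eqref{eqn:gate} the number $\beta_\xi(u,v)$ is within $2\epsilon$ of $d(u,\ga(t))-d(v,\ga(t))$. Hence, for such $u$ and $v$,
\begin{equation}\label{eqn:agree}
|\beta_\xi(u,v)-\beta_\eta(u,v)|\le4\epsilon\quad\text{for all }\xi,\eta\in V_{-s}.
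\end{equation}
Taking $(u,v)=(y_j,g_j^{-1}o)$ and $(\xi,\eta)=(\xi_j,g_j^{-1}\eta_j)$ proves (1).

For (2), let $b:=\lim_{r\to\infty}(d(\cdot,\ga(r))-r)$ be the Busemann function of $\ga$. Then $[b]\in V_{-s}$ and $b\circ\varphi^{-1}=b+\tau$. We have
$$
(g_j\varphi^mg_j^{-1}h)(x)-h(x)=\beta_{\xi_j}(\varphi^{-m}y_j,y_j).
$$
By \eqref{eqn:agree}, for large $j$ this is within $4\epsilon$ of $b(\varphi^{-m}y_j)-b(y_j)=m\tau$.
\end{proof}

\section{Rigidity of invariant Radon measures}\label{sec:rigidity}

Call a measure on $\Hor$ \emph{conical} if it is a nonzero $\Ga$-invariant Radon measure concentrated on $\La_c\times\R$. In this section we prove the following.

\begin{theorem}\label{thm:rigidity}
If a conical measure exists, then $\Ga$ is of divergence type, and all conical measures are ergodic and proportional to one another.
\end{theorem}

\subsection{Concentration on deep half-spaces}
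Put
$$
\Omega:=\partial X\cap\bigcap_{N\in\N}\ \bigcup_{g\in\Ga_N}gV.
$$

\begin{proposition}\label{prop:concentration}
Every ergodic conical measure $\mu$ is concentrated on $\Omega\times\R$.
\end{proposition}

\begin{proof}
We first compare shadows with half-spaces.

\begin{claim*}
For each $K\ge0$ there is $R>0$ such that
$$
\mu(\Sh_K(g)\times[-K,K])\le2\mu(gV\times[-R,R])\quad\text{for all }g\in\Ga_{6L}.
$$
\end{claim*}

Let $f_1,f_2$ be as in Lemma \ref{lem:two}(1), and put $R:=2K+2L+1+|f_1|+|f_2|$. Given $h\in\Sh_K(g)\times[-K,K]$, choose $i$ with $[h]\in gf_iV$ and put $h':=gf_i^{-1}g^{-1}h$. Then $[h']\in gV\subset\Sh_{2L+1}(g)$. So $h(o)-h(go)$ is within $K$ of $|g|$, and $h'(o)-h'(go)$ is within $2L+1$ of $|g|$. Moreover, $h'(go)=h(gf_io)$ is within $|f_i|$ of $h(go)$. Hence $|h'(o)|\le R$. Thus two translates of $gV\times[-R,R]$ cover $\Sh_K(g)\times[-K,K]$, and the claim follows.

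\medskip
Let $N\ge6L$, and let $\Omega_N$ be the set of points that lie in $gV$ for infinitely many $g\in\Ga_N$. We show that $\mu(\Omega_N\times\R)>0$. Since $\mu$ is conical, \eqref{eqn:move} and Lemma \ref{lem:two}(2) provide $K$ such that the set
$$
A:=\{\xi:\xi\in\Sh_K(g)\text{ for infinitely many }g\in\Ga_N\}\times[-K,K]
$$
has positive measure. Let $R$ be given by the claim for $K':=K+11L$. For $k\in\N$, apply Lemma \ref{lem:covering} to $G:=\{g\in\Ga_N:|g|\ge k\}$. We obtain
$$
\mu(A)\le\sum_{g\in G^*}\mu(\Sh_{K'}(g)\times[-K',K'])\le2\mu\Big(\bigcup_{g\in G}gV\times[-R,R]\Big).
$$
As $k\to\infty$, the sets on the right decrease to $\Omega_N\times[-R,R]$. They have finite measure because $\mu$ is Radon. Hence $\mu(\Omega_N\times\R)\ge\mu(A)/2>0$.

Finally, let $u\in\Ga$. By Lemma \ref{lem:basic}(2) with $x=u^{-1}o$, we have $ug\in\Ga_N$ for all but finitely many $g\in\Ga_{N+2L}$. So $\Omega_N\times\R$ contains the invariant set $(\Ga\cdot\Omega_{N+2L})\times\R$, which has positive measure. By ergodicity, $\Omega_N\times\R$ is conull for every $N\ge6L$.
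\end{proof}

\subsection{Quasi-invariance under translations}
For each integer $N\ge6L$, let $\Ga_N^*$ be given by Lemma \ref{lem:covering} for $G=\Ga_N$. The sets $gV_{-4L}$, $g\in\Ga_N^*$, cover $\Omega$. For $\xi\in\Omega$, let $g_N(\xi)$ be the first $g\in\Ga_N^*$, in a fixed enumeration of $\Ga$, such that $\xi\in gV_{-4L}$. This is a Borel function of $\xi$, and $\ell(g_N(\xi))\ge N$.

\begin{proposition}\label{prop:translation}
Let $\mu$ be a $\Ga$-invariant Radon measure concentrated on $\Omega\times\R$. Then $(T_{m\tau})_*\mu\le\mu$ for every integer $m\ge4L/\tau$.
\end{proposition}

\begin{proof}
Define $\Psi_N:\Omega\times\R\to\Hor$ by
$$
\Psi_N(h):=g\varphi^mg^{-1}h,\quad\text{where }g=g_N([h]).
$$
The element $g\varphi^mg^{-1}$ maps $gV_{-4L}$ into $gV$, and the sets $gV$, $g\in\Ga_N^*$, are disjoint. So $\Psi_N$ is injective and piecewise in $\Ga$, which gives $(\Psi_N)_*\mu\le\mu$. By Lemma \ref{lem:shrink}(2), $\Psi_N\to T_{m\tau}$ pointwise. For continuous $f\ge0$ with compact support, Fatou's lemma now yields
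$$
\int f\circ T_{m\tau}\,d\mu\le\liminf_{N\to\infty}\int f\circ\Psi_N\,d\mu\le\int f\,d\mu.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:form}
Every ergodic conical measure $\mu$ is a multiple of $\mu_\nu$, for some $\delta\ge0$ and some $\delta$-conformal measure $\nu$ on $\partial X$.
\end{proposition}

\begin{proof}
Let $H$ be the group of those $a\in\R$ for which $(T_a)_*\mu=c(a)\mu$ with a constant $c(a)>0$. Choose $f\in C_c(\Hor)$ with $\int f\,d\mu=1$. Then $c(a)=\int f\circ T_a\,d\mu$ on $H$. As $a\mapsto(T_a)_*\mu$ is vaguely continuous, $H$ is closed and $c$ is continuous.

For all large $m$, we have $(T_{m\tau})_*\mu\le\mu$ by Propositions \ref{prop:concentration} and \ref{prop:translation}. The density is $\Ga$-invariant, and hence constant. So $m\tau\in H$ and $c(m\tau)\le1$ for all large $m$, and in particular $\tau\in H$. The group $H$ does not depend on the basepoint, so this applies to every squeezing element of $\Ga$. By non-arithmeticity, $H=\R$, and $c(a)=e^{-\delta a}$ for some $\delta\ge0$.

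Thus $e^{-\delta t}\,d\mu(\xi,t)$ is invariant under all $T_a$. It is therefore the product of a finite measure on $\partial X$ with Lebesgue measure. Once normalized, this finite measure is $\delta$-conformal, because $\mu$ is $\Ga$-invariant.
\end{proof}

\subsection{Conformal measures}
Let $\nu$ be a $\delta$-conformal measure on $\ov X$. For a Borel set $B$, we have $\nu(gB)=\int_Be^{-\delta\beta_\xi(g^{-1}o,o)}\,d\nu(\xi)$. Taking $B=g^{-1}\Sh_K(g)$ and $B=V$ gives, for all $g\in\Ga$,
\begin{equation}\label{eqn:shadow}
\nu(\Sh_K(g))\le e^{\delta K}e^{-\delta|g|}\quad\text{and}\quad\nu(gV)\ge\nu(V)\,e^{-\delta|g|}.
\end{equation}
Here $\nu(V)>0$, by Lemma \ref{lem:two}(1).

\begin{proposition}\label{prop:conformal}
Let $\nu$ be a $\delta$-conformal measure on $\partial X$.
\begin{enumerate}
\item If $\nu(\La_c)>0$, then $\delta=\delta_\Ga$ and $\Ga$ is of divergence type.
\item If $\nu(\Omega)=1$ and $\nu'$ is also $\delta$-conformal, then $\nu\le C\nu'$ for some $C>0$.
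\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eqn:shadow} and the Borel--Cantelli lemma, $\sum_ge^{-\delta|g|}=\infty$. It remains to show that $\sum_ge^{-s|g|}<\infty$ for $s>\delta$. For $r\ge0$, apply Lemma \ref{lem:covering} to $G:=\{g\in\Ga_{6L}:r\le|g|<r+1\}$. Disjointness and \eqref{eqn:shadow} give $\#G^*\le e^{\delta(r+1)}/\nu(V)$. Every point of $Go$ is within $11L+1$ of $G^*o$, so $\#G=O(e^{\delta r})$. Hence the series converges over $\Ga_{6L}$, and by Lemma \ref{lem:two}(2) it converges over $\Ga$.

(2) Put $C:=e^{11L\delta}/\nu'(V)$. By Lemma \ref{lem:basic}(1) and \eqref{eqn:shadow}, we have $\nu(gV_{-4L})\le C\nu'(gV)$ for all $g\in\Ga_{6L}$. Let $f\ge0$ be continuous on $\ov X$. For $\xi\in\Omega$, let $f_N(\xi)$ be the minimum of $f$ on $g_N(\xi)V$. Then
$$
\int f_N\,d\nu\le\sum_{g\in\Ga_N^*}\nu(gV_{-4L})\min_{gV}f\le C\sum_{g\in\Ga_N^*}\nu'(gV)\min_{gV}f\le C\int f\,d\nu'.
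$$
By Lemma \ref{lem:shrink}(1), $f_N\to f$ on $\Omega$. So $\int f\,d\nu\le C\int f\,d\nu'$.
\end{proof}

\subsection{Proof of the rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Every $\Ga$-invariant Radon measure $\mu$ on $\Hor$ is an integral of ergodic $\Ga$-invariant Radon measures. (Choose a continuous $f>0$ with $\int f\,d\mu=1$, decompose $f\mu$ into ergodic probability measures with the same Radon--Nikodym cocycle \cite{GS00}, and divide by $f$.) If $\mu$ is conical, so is almost every component. It therefore suffices to treat ergodic conical measures.

By Propositions \ref{prop:concentration} and \ref{prop:form}, such a measure is a multiple of $\mu_\nu$, where $\nu$ is $\delta$-conformal and $\nu(\La_c)=\nu(\Omega)=1$. By Proposition \ref{prop:conformal}(1), $\Ga$ is of divergence type and $\delta=\delta_\Ga$. If $\mu_{\nu'}$ is another ergodic conical measure, then $\mu_\nu\le C\mu_{\nu'}$ by Proposition \ref{prop:conformal}(2). The density is $\Ga$-invariant, and hence constant.
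\end{proof}

\section{Existence of invariant Radon measures}\label{sec:existence}

\begin{proposition}\label{prop:existence}
If $\Ga$ is of divergence type, then $\partial X$ carries a $\delta_\Ga$-conformal measure, and every such measure is concentrated on $\La_c$.
\end{proposition}

\begin{proof}
Write $\delta:=\delta_\Ga$. For $s>\delta$, let $\nu_s$ be the probability measure on $\ov X$ proportional to $\sum_ge^{-s|g|}D_{go}$, where $D_x$ is the Dirac mass at $x$. It is $s$-conformal. By divergence, the $\nu_s$-measure of each bounded subset of $X$ tends to $0$ as $s\downarrow\delta$. So any weak limit is a $\delta$-conformal measure on $\partial X$.

Now let $\nu$ be any $\delta$-conformal measure on $\partial X$. For $k\in\N$, apply Lemma \ref{lem:covering} to $G:=\{g\in\Ga_{6L}:|g|\ge k\}$. Each orbit point $uo$ lies in $\Sh_0(u)$. So by \eqref{eqn:move} and Lemmas \ref{lem:two}(2) and \ref{lem:covering}(3), there is $K$, independent of $k$, such that the shadows $\Sh_K(g)$, $g\in G^*$, contain all but finitely many orbit points. Applying \eqref{eqn:shadow} to $\nu_s$ and then to $\nu$, we get, as $s\downarrow\delta$,
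$$
1-o(1)\le\sum_{g\in G^*}\nu_s(\Sh_K(g))\le e^{sK}\sum_{g\in G^*}e^{-\delta|g|}\le\frac{e^{sK}}{\nu(V)}\,\nu\Big(\bigcup_{g\in G^*}gV\Big).
$$
By Lemma \ref{lem:basic}(1), the set $\bigcup_{|g|\ge k}\Sh_{2L+1}(g)$ therefore has $\nu$-measure at least $e^{-\delta K}\nu(V)$. Letting $k\to\infty$ gives $\nu(\La_c)>0$.

If $\nu(\La_c)<1$, then the normalized restriction of $\nu$ to the invariant set $\partial X\smallsetminus\La_c$ is $\delta$-conformal and gives no mass to $\La_c$. This contradicts what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) is contained in Theorem \ref{thm:rigidity}. Suppose that $\Ga$ is of divergence type. By Proposition \ref{prop:existence}, a $\delta_\Ga$-conformal measure $\nu$ on $\partial X$ exists, and $\mu_\nu$ is conical for every such $\nu$. By Theorem \ref{thm:rigidity}, $\mu_\nu$ is ergodic and every conical measure is a multiple of it. In particular, $\nu$ is unique.
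\end{proof}

\begin{remark}
The ergodicity theorem for normal subgroups \cite[Theorem 8.2]{CK25} also follows. Let $\Ga$ be of divergence type, and suppose that $\Delta\triangleleft\Ga$ has non-arithmetic squeezing spectrum and acts ergodically on $(\partial X,\nu)$. Let $E\subset\Hor$ be a $\Delta$-invariant Borel set. If $\varphi\in\Delta$, then the maps $\Psi_N$ are piecewise in $\Delta$. So the proof of Proposition \ref{prop:translation} applies to the restrictions of $\mu_\Ga$ to $E$ and to its complement, and $T_{m\tau}E=E$ modulo null sets for all large $m$. The translations that preserve $E$ modulo null sets form a closed subgroup of $\R$, which must then be all of $\R$. Thus $E=B\times\R$ modulo null sets, where $B$ is $\Delta$-invariant. Hence $E$ is null or conull.
\end{remark}

\section{Subgroups of mapping class groups}\label{sec:mcg}

Let $\Ga<\Mod(S)$ be non-elementary. Then $\Ga$ contains two pseudo-Anosov elements with disjoint fixed sets in $\PML$ \cite{MP89}, so the following result applies.

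\begin{theorem}[{\cite[Theorem 1.1]{CK26b}}]\label{thm:nonarith}
The translation lengths of the pseudo-Anosov elements of $\Ga$ generate a dense subgroup of $\R$.
\end{theorem}

In \cite{CK25} this input is taken from work of Gekhtman and of Gekhtman--Ma. We cite \cite{CK26b}, which reports a mistake in the earlier argument and gives a different proof.

By Proposition \ref{prop:pA} and Theorem \ref{thm:nonarith}, the action of $\Ga$ on $X=\T$ satisfies the hypotheses of Theorem \ref{thm:general}. We use the notation of the preceding sections, with $\varphi\in\Ga$ pseudo-Anosov. It remains to locate $\Rec_\Ga$ inside $\Hor$.

\begin{lemma}\label{lem:locus}
We have $\Omega\times\R\subset\Rec_\Ga\subset\La_c\times\R$.
\end{lemma}

\begin{proof}
Let $\la\in\Rec_\Ga$, with ray $r$. There are $K>0$, $t_n\to\infty$ and $g_n\in\Ga$ with $d(r(t_n),g_no)\le K$. By (T1) and (T2),
$$
h_\la(o)-h_\la(g_no)\ge t_n-K-d(o,x_0)\ge|g_n|-2K-2d(o,x_0).
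$$
So $[h_\la]\in\La_c$.

Next let $\xi\in\Omega$. Choose $g_n\in\Ga_{6L}$ with $\xi\in g_nV$, $\ell(g_n)\to\infty$ and $|g_n|$ increasing. By Lemma \ref{lem:nesting}, $p(g_n^{-1}g_jo)\ge-4L$ for $j\ge n$. By Lemma \ref{lem:basic}(2), $p(g_n^{-1}x_0)\le-6L$ for large $n$. For such $n$ and all $j\ge n$, the geodesic $[x_0,g_jo]$ therefore passes within $1$ of $g_n\ga(-5L)$. These geodesics subconverge to a ray $r$ from $x_0$, which has a point $r(t_n)$ within $1$ of $g_n\ga(-5L)$ for each large $n$. So $r$ is the ray of some $\la\in\Rec_\Ga$. Since $r(t_n)\in g_nV_{-6L}$, Lemma \ref{lem:shrink}(1) gives $r(t_n)\to\xi$. By (T4), $\xi=[h_\la]$. The horofunctions in this class are the multiples of $\la$, and they all lie in $\Rec_\Ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Since $\ML$ is closed in $\Hor$, a Radon measure on $\ML$ is also a Radon measure on $\Hor$. By Lemma \ref{lem:locus}, a nonzero $\Ga$-invariant one that is concentrated on $\Rec_\Ga$ is conical. Theorem \ref{thm:general} then shows that $\Ga$ is of divergence type and that the measure is a multiple of $\mu_\Ga$.

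Conversely, let $\Ga$ be of divergence type. The measure $\mu_\Ga=\mu_\nu$ of Theorem \ref{thm:general} is ergodic and conical. By Proposition \ref{prop:concentration} and Lemma \ref{lem:locus}, it is concentrated on $\Rec_\Ga\subset\ML$. So $\nu$ is a $\delta_\Ga$-conformal measure on $\PML$, and it is the only one because it is the only one on $\partial\T$.
\end{proof}

\begin{thebibliography}{ANSS02}

\bibitem[ACT15]{ACT15} G. Arzhantseva, C. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015).

\bibitem[ANSS02]{ANSS02} J. Aaronson, H. Nakada, O. Sarig and R. Solomyak, \emph{Invariant measures and asymptotics for some skew products}, Israel J. Math. 128 (2002).

\bibitem[Beh06]{Beh06} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[Bur90]{Bur90} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990).

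\bibitem[CDST]{CDST} R. Coulon, R. Dougall, B. Schapira and S. Tapie, \emph{Twisted Patterson--Sullivan measures and applications to amenability and coverings}, arXiv:1809.10881.

\bibitem[CK25]{CK25} I. Choi and D. M. Kim, \emph{Invariant measures on the space of measured laminations for subgroups of mapping class group}, arXiv:2510.23256.

\bibitem[CK26a]{CK26a} I. Choi and D. M. Kim, \emph{Classification of horospherical invariant measures in higher rank: The Full Story}, arXiv:2601.22668.

\bibitem[CK26b]{CK26b} I. Choi and D. M. Kim, \emph{Non-arithmeticity of length spectra of subgroups of mapping class groups}, arXiv:2605.13064.

\bibitem[Cou24]{Cou24} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

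\bibitem[Gar84]{Gar84} F. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. 152 (1984).

\bibitem[GM91]{GM91} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).

\bibitem[GS00]{GS00} G. Greschonig and K. Schmidt, \emph{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. 84/85 (2000).

\bibitem[Ham09]{Ham09} U. Hamenst\"adt, \emph{Invariant Radon measures on measured lamination space}, Invent. Math. 176 (2009).

\bibitem[HM79]{HM79} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979).

\bibitem[Ker80]{Ker80} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980).

\bibitem[LL22]{LL22} O. Landesberg and E. Lindenstrauss, \emph{On Radon measures invariant under horospherical flows on geometrically infinite quotients}, Int. Math. Res. Not. (2022).

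\bibitem[LM08]{LM08} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured laminations}, Int. Math. Res. Not. (2008).

\bibitem[Mas92]{Mas92} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992).

\bibitem[Min96]{Min96} Y. Minsky, \emph{Quasi-projections in Teichm\"uller space}, J. Reine Angew. Math. 473 (1996).

\bibitem[Miy13]{Miy13} H. Miyachi, \emph{Teichm\"uller rays and the Gardiner--Masur boundary of Teichm\"uller space II}, Geom. Dedicata 162 (2013).

\bibitem[MP89]{MP89} J. McCarthy and A. Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. 64 (1989).

\bibitem[Pat76]{Pat76} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem[Rob03]{Rob03} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

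\bibitem[Sar04]{Sar04} O. Sarig, \emph{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. 157 (2004).

\bibitem[Sul79]{Sul79} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem[Tuk94]{Tuk94} P. Tukia, \emph{The Poincar\'e series and the conformal measure of conical and Myrberg limit points}, J. Anal. Math. 62 (1994).

\bibitem[Wal19]{Wal19} C. Walsh, \emph{The asymptotic geometry of the Teichm\"uller metric}, Geom. Dedicata 200 (2019).

\bibitem[Yan19]{Yan19} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).

\bibitem[Yan22]{Yan22} W. Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.

\end{thebibliography}

\end{document}
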